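# Gravitational Particle Production of Scalars with a Decaying Inflaton: A Uniform Spectrum and Its Exponential Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitational particle production (GPP) when reheating takes a finite time. For a light conformally coupled scalar, we prove that the spectrum is a radiation-era function times a mass-independent form factor, with error $O(m^{3/2})$ uniformly from the peak to arbitrarily large momentum. For a weakly decaying inflaton, the scale factor and the form factor are given by the Blasius boundary-layer function. The slope above the peak then changes from $k^{-5}$ to $k^{-9}$, so the unexplained $k^{-6}$ of earlier numerical work is not an asymptotic law. We also prove that the Gaussian cutoff of the inflaton-scattering approximation is not the true ultraviolet behavior. In quadratic inflation, scalars of any mass and curvature coupling share one exponential tail with gravitons. We determine its rate for small decay width.

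## 1 Introduction

An expanding universe creates quanta of any free field that is not conformally invariant. This makes GPP a minimal source of dark matter and other relics [1]. The spectrum is usually computed numerically, or assembled from approximations that each cover one range of momentum.

Jenks, Kolb and Thyme [2] assembled such a description for scalars in quadratic inflation, with inflaton mass $M$ and decay width $\Gamma$. Two parts of their early-reheating result need further work. Above the peak of the conformally coupled spectrum, the Stokes method gives a Gaussian while the numerics give $k^{-6}$, a conflict they leave open. At the largest momenta, their spectra end in a Gaussian cutoff derived from $2\to2$ inflaton annihilation. The same approximation is standard for scalars and gravitons [3–5].

Several ingredients of a better description are known. Herring, Boyanovsky and Zentner [6] solved instantaneous reheating and found $|\beta_k|^2\propto k^{-8}$ above the peak for conformal coupling. Ito, Mikura and Yokoyama [7] wrote massless production as the Fourier transform of a transition profile, in the Born approximation. Exponential tails controlled by complex-time singularities were obtained for prescribed transition profiles in [8, 9]. Multi-inflaton channels were studied without inflaton decay in [10].

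We go beyond these works in two ways. Theorem 1 treats the mass nonperturbatively for a general reheating history, and bounds the error at all momenta. Theorem 2 finds the ultraviolet decay rate on the actual solution of the inflaton–radiation equations, with both upper and lower bounds.

Section 2 sets up the background, Sec. 3 gives the methods and results, and Sec. 4 concludes. The proofs are in the appendices.

We set $\hbar=M_{\rm Pl}=1$. Dots and primes denote derivatives in cosmic time $t$ and conformal time $\eta$. Euler's function is $\Gamma_{\rm E}$, and $x_+=\max(x,0)$. Constants $C$ may change from line to line.

## 2 Inflation, Reheating and Particle Production

We use the quadratic model of [2]:

$$\ddot\varphi+(3H+\Gamma)\dot\varphi+M^2\varphi=0,\qquad \dot\rho_R+4H\rho_R=\Gamma\dot\varphi^2,\qquad 3H^2=\rho_\varphi+\rho_R, \tag{2.1}$$

with $\rho_\varphi=(\dot\varphi^2+M^2\varphi^2)/2$ and $0<\Gamma\le M/2$. We choose $t=0$ when $H=M$, and set $a(0)=1$.

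A solution is *admissible* if it exists for all $t$, has $H>0$ and $\rho_R\ge0$, and inflates in the past with $-\dot H\le H^2/2$ for $t\le0$. Appendix A shows that such solutions exist. It also shows that there are constants $A$, $c$ and $\eta_\infty$ such that

$$\rho_\varphi=6Aa^{-3}e^{-\Gamma t}\left[1+O\!\left(\tfrac{H+\Gamma}{M}\right)\right]\quad(t\ge0),\qquad a-cz\to0\quad(z\equiv\eta-\eta_\infty\to\infty). \tag{2.2}$$

Thus $c=a^2H$ in the radiation era.

For small width the background is universal. Averaging over oscillations gives $a''=Ae^{-\Gamma t}$, and hence $a'''+\Gamma aa''=0$. This is the Blasius equation. Let

$$f'''+ff''=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1,$$

for which $f_2\equiv f''(0)\approx0.4696$ [11]. Put $x_B=\lim_{x\to\infty}(x-f)$.

**Proposition 1.** *Let $\Lambda=(\Gamma A/f_2)^{1/3}$. As $\Gamma/M\to0$, we have $c\Gamma/\Lambda^2\to1$ and*

$$\frac\Gamma\Lambda\,a\big(\eta(0)+x/\Lambda\big)\to f(x)$$

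*locally uniformly in $x\ge0$.*

As a check, this gives $c^2\simeq(2f_2)^{-4/3}\Gamma^{-2/3}(2A)^{4/3}$. The coefficient is $1.087$, matching the numerical constant $1.09$ of Scherrer and Turner [12].

A spectator of mass $m$ and curvature coupling $\xi$ has modes obeying

$$\chi''+(k^2+U)\chi=0,\qquad U=m^2a^2-\nu\frac{a''}{a},\qquad \nu=1-6\xi. \tag{2.3}$$

The case $m=\xi=0$ also describes gravitons. Let $\chi_{\rm in}$ be the Bunch–Davies mode and $\chi_{\rm out}$ the late-time positive-frequency mode. With $W[u,w]=uw'-u'w$, the Bogoliubov coefficient and the comoving spectrum are

$$\beta_k=-iW[\chi_{\rm out},\chi_{\rm in}],\qquad n_k=\frac{k^3}{2\pi^2}|\beta_k|^2 .$$

## 3 Analytic Methods and Results

### 3.1 Description of the methods

1. **Comparison with the radiation era.** We perturb around the solvable background $a=cz_+$. The mass is retained exactly, and the small parameter measures the duration of reheating (Appendix B).

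2. **Inverse scattering.** If $U$ is analytic in a strip, $\beta_k$ is exponentially small. The Gelfand–Levitan equation gives a converse: exponential smallness forces $U$ to be meromorphic in a strip (Appendix C).

3. **Continuation to complex time.** We find the width of the strip in which the background is analytic. At its edge there is a logarithmic branch point, which rules out meromorphic continuation (Appendix D).

### 3.2 Results: light conformally coupled scalars

Let $\xi=1/6$, $k_*=\sqrt{mc}$ and $\kappa=k/k_*$. The coefficient for $a=cz_+$ is

$$b(\kappa)=\frac{\mu-\kappa}{2\sqrt{\kappa\,{\rm Re}\,\mu}},\qquad \mu=\frac1\pi\left|\Gamma_{\rm E}\!\left(\frac{3+i\kappa^2}4\right)\right|^2\left(e^{\pi\kappa^2/4}-ie^{-\pi\kappa^2/4}\right). \tag{3.1}$$

This is the result of [6] in a different form. Its limits are

$$|b|^2\simeq\frac{\Gamma_{\rm E}(3/4)^2}{2\pi\kappa}\quad(\kappa\to0),\qquad b=-\frac{1+O(\kappa^{-4})}{8\kappa^4}\quad(\kappa\to\infty). \tag{3.2}$$

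The Stokes exponential $e^{-\pi\kappa^2}$ enters $|b|^2$ through $({\rm Im}\,\mu)^2$, but the power law is larger at large $\kappa$.

Define $D=a^2/c^2-z_+^2$ and the form factor

$$F(k)=\frac1{2c^2}\int(a^2)'''e^{-2ikz}dz=1-4ik^3\int D\,e^{-2ikz}dz. \tag{3.3}$$

Let $\ell$ be any length with $\int|D|(1+z_+^3/\ell^3)\,dz\le\ell^3$, and put

$$\varepsilon=k_*\ell,\qquad J_k=m^2\int_{-\infty}^0a^2\min(|z|,1/k)\,dz .$$

**Theorem 1.** *Let $a^2>0$ be of class $C^4$. Suppose that $a^2$ and its first four derivatives are bounded and integrable on $z\le0$. Suppose also that $a^2-c^2z^2$ and its first four derivatives decay faster than every power as $z\to\infty$. If $\varepsilon\le1$ and $J_k\le1$, then*

$$\Big|\,|\beta_k|-|b(k/k_*)F(k)|\,\Big|\le C(\varepsilon^3+J_k)\,|b(k/k_*)|. \tag{3.4}$$

*For $k\ell\le\varepsilon^{-1/2}$ the constant $C$ is a pure number. For larger $k$ it depends on the background, but not on $k$ or $m$.*

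Every admissible background satisfies these hypotheses, and the theorem is not tied to a quadratic potential.

For $k\ge k_*$ we have $J_k\le\varepsilon^3$, so the error is $O(m^{3/2})|b|$ uniformly in $k$. In the far infrared, $J_k$ accounts for the slow tilt acquired during inflation. One formula therefore covers all five regions of the conformal early-reheating table of [2].

Since $|F-1|\le4(k\ell)^3$, the window $k_*\ll k\ll1/\ell$ has the same $k^{-5}$ spectrum for every reheating history. Beyond that window the Blasius function takes over.

**Corollary.** *As $\Gamma/M\to0$ one may take $\ell=O(1/\Lambda)$, so that $\varepsilon^2=O(m/\Gamma)$. If also $m/\Gamma\to0$, then at fixed $q=2k/\Lambda>0$,*

$$\frac{128\pi^2k^5}{m^4c^4}\,n_k\to|F_B(q)|^2,\qquad F_B(q)=\int_0^\infty f''(3f'-f^2)\,e^{-iq(x-x_B)}dx. \tag{3.5}$$

*Moreover, $|F_B|^2=1+O(q^4)$ as $q\to0$, and $|F_B|^2\simeq9f_2^4/q^4$ as $q\to\infty$.*

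Table 1 collects the resulting laws.

| Range | Ref. [2] | This work |
|---|---|---|
| $k\ll k_*$ | $\Gamma_{\rm E}(3/4)^2k_*k^2/4\pi^3$ | recovered |
| $k_*\ll k\ll\Lambda$ | Gaussian (Stokes); $k^{-6}$ (fit) | $m^4c^4/(128\pi^2k^5)$ |
| $k\sim\Lambda$ | same | Eq. (3.5) |
| $k\gg\Lambda$, in the limit (3.5) | same | $9m^4A^4/(2048\pi^2k^9)$ |
| $k\to\infty$ | cutoff $e^{-\Gamma k^2/cM^2}$ | cutoff $e^{-4\sigma k}$ (Theorem 2) |

*Table 1. The spectrum $n_k$ for conformal coupling and early reheating.*

The benchmark of [2] has $\Gamma=0.2H_e$ and $A\approx a_e^3H_e^2/2$, where $e$ marks the end of inflation. This gives $\Lambda\approx0.6\,a_eH_e$, so their fitted interval $k_*<k<a_eH_e$ extends to $q\approx3$. It straddles the change from $k^{-5}$ to $k^{-9}$. We therefore interpret their exponent as an effective slope, although we have not reproduced the fit numerically.

### 3.3 Results: the ultraviolet tail for any mass and coupling

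Define the decay rate

$$\sigma=-\limsup_{k\to\infty}\frac{\ln|\beta_k|}{2k}.$$

The envelope of $|\beta_k|^2$ is then $e^{-4\sigma k+o(k)}$. The upper limit allows for interference minima. A Gaussian cutoff would mean $\sigma=\infty$.

**Theorem 2.** *Let $L=\ln(M/\Gamma)$. As $\Gamma/M\to0$,*

$$\sigma=[1+o(1)]\,\sigma_0,\qquad \sigma_0=\frac1M\sqrt{\frac{\Gamma L}{c}}. \tag{3.6}$$

*This holds uniformly over admissible backgrounds and over all $m\ge0$ and real $\xi$, except $(m,\xi)=(0,1/6)$.*

In terms of the physical momentum $p=k/a$ in the radiation era, the envelope is

$$\ln|\beta_k|^2\simeq-4\,\frac pM\sqrt{\frac\Gamma H\ln\frac M\Gamma}. \tag{3.7}$$

The scattering approximation gives $-(p/M)^2\,\Gamma/H$ instead.

For conformal coupling, the Gaussian can be excluded without taking the width small. This covers the value $\Gamma=0.1M$ used in [2].

**Proposition 2.** *For $\xi=1/6$, every $m>0$ and every admissible background, $\sigma<\infty$.*

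The following interpretation of (3.6) is heuristic and is not used in the proofs. The channel $2n\to2$ is resonant at $k=nMa$, with probability of order $(\rho_\varphi/M^2)^{2n}$. Higher channels act earlier, when more of the inflaton survives. With $X=k\sqrt{\Gamma/c}/M$, channel $n$ gives

$$\ln|\beta_k|^2\approx-X^2/n-4nL .$$

The case $n=1$ is the usual Gaussian, and $n=2$ overtakes it at $X^2\approx8L$. Maximizing over $n$ gives $-4X\sqrt L$, in agreement with (3.6).

## 4 Discussion and Conclusions

For light conformally coupled scalars, Eq. (3.4) replaces a set of regional approximations by one formula with a proven error. It shows that the Stokes result misses a power law, and that the power changes at the reheating scale. The true ultraviolet tail is exponential, and its leading rate is the same for all spectator scalars and for gravitons.

These results have limits:

- They concern the homogeneous model (2.1). Scattering in the thermal bath and inflaton fluctuations are separate sources.
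- By the estimate above, the exponential tail begins where the spectrum is already very small. It should not affect relic abundances.
- Equation (3.6) is the leading term at large $\ln(M/\Gamma)$, and we have not computed a prefactor.
- For nonconformal coupling, we have improved only the ultraviolet tail.

Extending Theorem 2 to plateau potentials would require a new analysis of the branch point. The inverse-scattering argument would carry over.

## Appendix A. Background Evolution

Set $M=1$, $v=\dot\varphi$ and $g=3H+\Gamma$. Then (2.1) becomes

$$\dot\varphi=v,\qquad \dot v=-\varphi-gv,\qquad \dot H=-2H^2+Q,\qquad Q\equiv\frac{2\varphi^2-v^2}6=\frac{a''}{a^3}. \tag{A.1}$$

We also have $\dot H=-v^2/2-2\rho_R/3\le0$ and $|\varphi|,|v|\le\sqrt6H$.

### A.1 Inflation

Start from large $\varphi$ with $v=\rho_R=0$. While $H\ge1$, the bounds $-\sqrt{2/3}\le v\le0$ and $\rho_R\le1/12$ are preserved, so $-\dot H\le7/18$. Place $t=0$ at $H=1$ and send the initial $\varphi$ to infinity. A subsequence converges to an admissible solution.

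For any admissible solution, $H\le a^{-1/2}$ when $t\le0$. Hence $aH\le1$ there, and $\int_{t<0}(aH)^2d\eta=\int_0^1H\,da\le2$. Differentiating (A.1) gives

$$\partial_\eta^ja^2=O\big(a^2(aH)^j\big),\qquad \partial_\eta^jU=O\big((aH)^{j+2}\big).$$

All these functions are bounded and integrable in the past.

### A.2 Reheating

The only invariant set with $\dot H=0$ is the origin, so $H\to0$. The data at $t=0$ lie in a compact set with $\rho_\varphi\ge9/4$. By compactness, $H\le1/6$ after a time that is uniform in $\Gamma\in[0,1/2]$.

The quantity $E=\rho_\varphi+g\varphi v/2$ satisfies

$$\dot E=-gE+\tfrac32\dot H\varphi v .$$

Once $g\le1$ we have $|\varphi v|\le\rho_\varphi\le2E$, so $|d\ln(a^3e^{\Gamma t}E)/dt|\le-3\dot H$. Integration proves the first part of (2.2). It also gives, uniformly for $t\ge0$,

$$A\asymp1,\qquad \rho_\varphi\asymp a^{-3}e^{-\Gamma t},\qquad |a''|\le Ce^{-\Gamma t},\qquad H\le Ca^{-3/2}. \tag{A.2}$$

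The last bound follows by integrating $|a''|\le C$ to get $a'^2\le Ca$.

Thus $a'$ has a limit $c$, which is positive because $a^4\rho_R$ increases. By (A.1) and (A.2), $a-cz$ and its derivatives decay faster than any power of $z$.

### A.3 Proof of Proposition 1 and the Corollary

Use the identity

$$Q=\frac{\rho_\varphi}6-\frac14\left[\frac{d(\varphi v)}{dt}+g\varphi v\right]$$

in $da'/dt=a^2Q$, and integrate by parts. The errors are bounded by $C+C\int(H+\Gamma)a^{-1}e^{-\Gamma t}dt\le C$. Therefore

$$a'=A\int_{\eta(0)}^\eta e^{-\Gamma t}d\eta+O(1).$$

Put $x=\Lambda(\eta-\eta(0))$, $f_\Gamma=\Gamma a/\Lambda$ and $s=\Gamma t$. Then

$$\frac{df_\Gamma}{dx}=f_2\int_0^xe^{-s}dx+O(\Gamma^{1/3}),\qquad \frac{ds}{dx}=f_\Gamma,\qquad f_\Gamma(0)=O(\Gamma^{2/3}).$$

Without the error terms this is the Blasius initial-value problem. Gronwall's inequality gives convergence on bounded intervals.

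The bound $|d^2f_\Gamma/dx^2|\le Ce^{-s}$ shows that $f_\Gamma$ approaches its linear asymptote exponentially, uniformly in $\Gamma$. This proves Proposition 1. It also shows that the derivative of $f_\Gamma^2-2f_\Gamma'(\infty)s$ is uniformly integrable, so

$$c\asymp\Gamma^{-1/3},\qquad a^2=2ct+O(c/\Gamma)\quad(t\ge0). \tag{A.3}$$

The same bounds give $\Lambda^2D\to d(x)\equiv f^2-(x-x_B)_+^2$ in $L^1$ with weight $1+x_+^3$, where $d=0$ for $x<0$. The inflationary part is negligible because $\int_{t<0}a^2d\eta\le1$. Hence $\ell=O(1/\Lambda)$ and

$$F(\Lambda q/2)\to1-\frac{iq^3}2\int d(x)\,e^{-iq(x-x_B)}dx=F_B(q).$$

The last equality uses $(f^2)'''=2f''(3f'-f^2)$. Theorem 1 and (3.2) now give (3.5).

Since $d$ is real, $|F_B|^2=1+O(q^4)$. The weight in (3.5) is $3f_2^2x+O(x^4)$ near $x=0$, so integration by parts gives the large-$q$ limit. ∎

## Appendix B. Comparison with the Radiation Era

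We prove Theorem 1. With $x=k_*z$, the mode equation is

$$\chi_{xx}+(\kappa^2+x_+^2+V)\chi=0,\qquad V=k_*^2D,$$

where $\int|V|dx\le\varepsilon^3$ and $\int|V|x_+^3dx\le\varepsilon^6$.

### B.1 The reference solution

Let $\psi$ be the out-mode for $V=0$. For $x\ge0$ it is proportional to the parabolic cylinder function $\mathcal D_{-(1+i\kappa^2)/2}(\sqrt2e^{i\pi/4}x)$. The values of that function and its derivative at the origin give $\psi_x(0)=-i\mu\psi(0)$, with

$$\mu=2e^{-i\pi/4}\,\frac{\Gamma_{\rm E}\big((3+i\kappa^2)/4\big)}{\Gamma_{\rm E}\big((1+i\kappa^2)/4\big)} .$$

The Wronskian normalization allows us to take $\psi(0)=(2\,{\rm Re}\,\mu)^{-1/2}$. Matching to $e^{-i\kappa x}/\sqrt{2\kappa}$ and using the reflection formula gives (3.1).

Stirling's series gives $\mu=\kappa[1-1/(4\kappa^4)+O(\kappa^{-8})]$, and (3.2) follows. Because ${\rm Im}\,\mu\ne0$, $b$ never vanishes. Hence $|b|\asymp\kappa^{-1/2}$ for $\kappa\le1$, and $|b|\asymp\kappa^{-4}$ for $\kappa\ge1$.

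Integrating the derivative of $W[\psi,\chi_{\rm in}]$ gives $\beta_k=b+i\int V\psi\chi_{\rm in}dx$. With (3.3), we obtain the exact identity

$$\beta_k-bF=i\int V\left[\psi\chi_{\rm in}+4\kappa^3b\,e^{-2i\kappa x}\right]dx. \tag{B.1}$$

### B.2 The range $\kappa\le1$

On $x\le0$, the Volterra kernel $\sin[\kappa(x-x')]/\kappa$ is bounded by $\min(|x'|,1/\kappa)$. Since $J_k\le1$, Gronwall's inequality bounds $\chi_{\rm in}$ and its derivative there by $C\kappa^{-1/2}$.

On $x\ge0$ the reference solutions are uniformly bounded, so the bound on $\chi_{\rm in}$ persists. Finally, $|\psi|\le C$ on $x\ge0$, and $|\psi|\le C[1+\min(|x|,1/\kappa)]$ on $x\le0$.

Therefore (B.1) is $O(\kappa^{-1/2}(\varepsilon^3+J_k))$, as required.

### B.3 The range $\kappa\ge1$

The quantity $|\psi|^2+|\psi_x|^2/(\kappa^2+x_+^2)$ is nonincreasing and is constant for $x\le0$. Hence $|\psi|\le C\kappa^{-1/2}$, and Gronwall's inequality gives the same bound for $\chi_{\rm in}$.

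Comparing with plane waves through the Volterra equation gives

$$\sqrt{2\kappa}\,\psi=e^{-i\kappa x}+O\!\left(\kappa^{-4}+\frac{x_+^3}\kappa\right),\qquad \sqrt{2\kappa}\,\chi_{\rm in}=e^{-i\kappa x}+O\!\left(\frac{\varepsilon^3+x_+^3}\kappa\right).$$

Since $4\kappa^3b=-(2\kappa)^{-1}[1+O(\kappa^{-4})]$, the leading terms in (B.1) cancel. What remains is

$$|\beta_k-bF|\le C(\varepsilon^3\kappa^{-5}+\varepsilon^6\kappa^{-2})\le C\varepsilon^3\left[1+\varepsilon(k\ell)^2\right]|b|. \tag{B.2}$$

This proves (3.4) for $k\ell\le\varepsilon^{-1/2}$, and also on any bounded range of $k\ell$.

### B.4 Larger momenta

Choose units with $c=\ell=1$, so that $m=\varepsilon^2$. We may assume that $k$ is large and that $k\ge\varepsilon^{-1/2}$. Define

$$\omega^2=k^2+U,\qquad S[\omega]=\omega^{1/2}(\omega^{-1/2})''=-\frac{U''}{4\omega^2}+\frac{5U'^2}{16\omega^4},\qquad \Omega^2=\omega^2+S[\omega].$$

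The function $u=(2\Omega)^{-1/2}e^{-i\int\Omega}$ solves $u''+(\omega^2-R)u=0$, with $R=S[\Omega]-S[\omega]$. Up to a phase, the Volterra equation then gives

$$\beta_k=i\int Ru^2dz+O\Big(\big[\textstyle\int|R|\,\Omega^{-1}dz\big]^2\Big).$$

Direct differentiation gives $R=U''''/(16\omega^4)+R_2$. Each term of $R_2$ contains at least two differentiated factors of $U$ and at least four derivatives in total. We bound $\int|R_2|\Omega^{-1}dz$ in two parts.

- The region $z\le1$, and all terms containing $U'''$ or $U''''$, contribute $O(m^4k^{-7})$.
- For $z\ge1$ we have $|U'|\le Cm\omega$ and $|U''|\le Cm^2$. The remaining terms of $R_2$ are therefore $O(m^4\omega^{-6})$, and they contribute $O(m^3k^{-6})$.

In the $U''''$ term, replace $\omega$ and $\Omega$ by $k$. The phase error is $O(m^2(1+z_+^3)/k)$, so this changes the integral by $O(m^4k^{-6})$. Thus

$$|\beta_k|=\frac1{32k^5}\left|\int U''''e^{-2ikz}dz\right|+O(m^3k^{-6})=\frac{m^2|F|}{8k^4}+O(m^3k^{-6}).$$

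Relative to $|b|$, the error is $O(m/k^2)=O(\varepsilon^3)$. Since $F$ is bounded, (3.2) completes the proof. ∎

## Appendix C. Inverse Scattering

We use the Liouville–Green theorem [13]. For $\chi''+(\omega^2+w)\chi=0$ on a half-line with ${\rm Im}\,\omega\le0$, there is a solution asymptotic to $\omega^{-1/2}e^{-i\int\omega}$ at $+\infty$. Its relative error, and that of its derivative, are controlled by $\int|w+S[\omega]|\,|\omega|^{-1}$.

**Lemma 1.** *Suppose that $U$ is analytic near the strip $|{\rm Im}\,z|\le s$. Suppose also that $U$ on ${\rm Re}\,z\le0$, and $U-m^2c^2z^2$ on ${\rm Re}\,z\ge0$, are uniformly integrable along horizontal half-lines. Then $\sigma\ge s$.*

*Proof.* Continue both modes into the lower half-strip by their Volterra equations along horizontal lines. For $\chi_{\rm in}$, compare with $e^{-ikz}$ on ${\rm Re}\,z\le0$.

For $\chi_{\rm out}$, use $\omega=(k^2+m^2c^2z^2)^{1/2}$ on ${\rm Re}\,z\ge0$. There ${\rm Im}\,\omega\le0$, so the Liouville–Green theorem applies with error $O(1/k)$.

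At $z=-is$, both modes are $O(k^{-1/2}e^{-ks})$ and their derivatives are $O(k^{1/2}e^{-ks})$. Their Wronskian is therefore $O(e^{-2ks})$. ∎

For the converse we use the Gelfand–Levitan theorem [14, 15] in the following form.

Let $q$ be real, with $q,q'\in L^1(0,\infty)$. Let $\mathcal M(k)$ be the logarithmic derivative at $x=0$ of the solution of $-\psi_{xx}+q\psi=k^2\psi$ asymptotic to $e^{ikx}$. Then $\mathcal M=ik+O(1/|k|)$ for ${\rm Im}\,k\ge0$ and large $|k|$. Put

$$\Phi(r)=\frac1{4\pi i}\int_{\mathcal C}N(k)e^{-ikr}dk,\qquad N=-\frac k{\mathcal M}-i=O(|k|^{-2}),$$

where $\mathcal C$ follows the real axis and passes above a large disc $|k|\le K$. Let $\Delta(x)$ be the Fredholm determinant of the identity plus the kernel $\Phi(x_1+x_2)+\Phi(|x_1-x_2|)$ on $(0,x)$. Then $\Delta(x)\neq0$ for $x>0$, and

$$q=-2(\ln\Delta)_{xx}. \tag{C.1}$$

**Lemma 2.** *On an admissible background, if $\sigma>s$, then $U$ extends meromorphically to $|{\rm Im}\,\eta|<s$. Near any pole, $U\simeq-2n/(\eta-\eta_j)^2$ with $n$ a positive integer.*

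*Proof.* Fix a real $\eta_0$ and take $q(x)=-U(\eta_0-x)$. Then $\mathcal M=-\chi_{\rm in}'/\chi_{\rm in}$ at $\eta_0$. Define $\tilde{\mathcal M}$ and $\tilde N$ in the same way from $\chi_{\rm out}$.

Consider the sector $-\pi/4\le\arg k\le0$, $|k|\ge K$. There $\omega=(k^2+U)^{1/2}$ has ${\rm Im}\,\omega\le0$ on $[\eta_0,\infty)$, and the Liouville–Green error is $O(|k|^{-2})$. Hence $\tilde{\mathcal M}=ik+O(1/|k|)$, and $\tilde N=O(|k|^{-2})$ is analytic in the sector.

For real $k\ge K$,

$$\tilde{\mathcal M}-\mathcal M=\frac{i\beta_k}{\chi_{\rm in}\chi_{\rm out}}=O(k|\beta_k|),$$

so $N-\tilde N=O(e^{-2sk})$. For $r>0$ we may rotate the contour in the $\tilde N$ term:

$$\int_K^\infty Ne^{-ikr}dk=\int_K^\infty(N-\tilde N)e^{-ikr}dk+\int_K^{K+\infty e^{-i\pi/4}}\tilde Ne^{-ikr}dk .$$

The right side is analytic for $|\arg r|<\pi/4$ and $|{\rm Im}\,r|<2s$, and it is bounded near $r=0$. The negative half-axis is treated by complex conjugation. The arc contributes an entire function. Thus $\Phi$ is analytic in this region.

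Rescaled to $[0,1]$, the kernel is $x[\Phi(x(u_1+u_2))+\Phi(x|u_1-u_2|)]$. Its Fredholm series defines an analytic $\Delta(x)$ for $|\arg x|<\pi/4$ and $|{\rm Im}\,x|<s$.

Equation (C.1) gives the continuation of $U$ and the form of its poles. As $\eta_0$ increases, these regions exhaust the strip. ∎

## Appendix D. Continuation to Complex Time

Set $M=1$ and let $\delta>0$ be a small fixed number. At a real time $t_0$, write $a_0=a(t_0)$, $H_0=H(t_0)$ and $\lambda=\rho_\varphi(t_0)^{1/2}$.

Along any complex ray from $t_0$, with $r=|t-t_0|$ and $w=(|\varphi|^2+|v|^2)^{1/2}$, Eq. (A.1) gives

$$\frac{dw}{dr}\le(1+\Gamma+3|H|)w,\qquad \frac{d|H|}{dr}\le2|H|^2+\frac{w^2}3 .$$

Suppose that

$$H_0T\le\delta,\qquad \lambda e^{(1+\Gamma)T}\le\delta. \tag{D.1}$$

Then the solution is analytic for $r\le T$, and

$$w\le2\lambda e^{(1+\Gamma)r},\qquad |H|\le2H_0+\lambda^2e^{2(1+\Gamma)r}. \tag{D.2}$$

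Indeed, (D.2) implies $\int|H|dr\le3\delta$. Inserting this into the differential inequalities strictly improves (D.2), so the bounds cannot fail.

It follows that $a/a_0=1+O(\delta)$. The map $t\mapsto\eta$ is therefore injective on the disc, and its image contains a disc of radius $(1-C\delta)T/a_0$.

If instead $(1+H_0)T\le\delta$, local existence for the quadratic system (A.1) gives the same conclusion, with $\varphi,v,H=O(H_0)$.

### D.1 Theorem 2: the bound $\sigma\ge[1-o(1)]\sigma_0$

Fix $0<\theta<1$ and take $T=(1-\theta)\sigma_0a_0$. By (A.3), $\sigma_0\asymp\Gamma^{2/3}\sqrt L$. Since $aH\le C$ at all times, $H_0T\to0$ uniformly in $t_0$.

If $T\le\delta/2$, local existence applies. Otherwise $a_0\ge\delta/(2\sigma_0)$, so $t_0>0$. Equations (A.2) and (A.3) then give

$$\ln\frac1\lambda\ge L+\frac{\Gamma t_0}2-\frac34\ln L-C,\qquad \sigma_0a_0\le\sqrt{L(2\Gamma t_0+C)}\le L+\frac{\Gamma t_0}2+C .$$

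For small $\Gamma$ it follows that

$$\lambda e^{(1+\Gamma)T}\le CL^{3/4}\exp\left[-\tfrac\theta2\left(L+\tfrac12\Gamma t_0\right)\right]\le\delta. \tag{D.3}$$

So (D.1) holds, and $U$ is analytic for $|{\rm Im}\,\eta|<(1-\theta)(1-C\delta)\sigma_0$.

In the past part of this strip, $U=O(a_0^2H_0^2)$, which is integrable. In the future part, (D.2) and (D.3) show that $a''=a^3Q$ decays exponentially in $t_0$. Hence $U-m^2c^2z^2$ is integrable there.

Lemma 1 applies. Since $\theta$ and $\delta$ are arbitrarily small, the bound follows.

### D.2 Theorem 2: the bound $\sigma\le[1+o(1)]\sigma_0$

It suffices to show that every sequence with $\Gamma\to0$ has a subsequence obeying the bound. We do so by finding a loop around which $U$ is not single-valued.

Multiplying $U$ by a constant does not affect single-valuedness. We may therefore normalize $(m^2,\nu)$ to a unit vector and assume that it converges.

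**Reduction to a solution with $\Gamma=0$.** Choose $t_0=2L/\Gamma$ and $T=\ln(\delta/\lambda)/(1+\Gamma)$. By (A.2) and (A.3),

$$a_0\simeq\sqrt{4cL/\Gamma},\qquad T\simeq2L,\qquad H_0=O(\Gamma),\qquad T/a_0\simeq\sigma_0 .$$

Thus (D.1) holds. On the line $t=t_0+i\tau$,

$$\frac d{d\tau}\left[e^{-\tau}(\varphi+iv)\right]=e^{-\tau}gv .$$

By (D.2), the right side integrates to $O(\delta\lambda)$. Initially $|\varphi+iv|=\sqrt2\lambda$, so $|\varphi+iv|\ge\lambda e^\tau$ throughout $0\le\tau\le T$.

Shift the origin of $\tau$ to $T$. A subsequence converges to a nonzero solution of the $\Gamma=0$ system on $\tau\le0$. This solution satisfies $w=O(e^\tau)$ and $H=O(e^{2\tau})$, and $a/a_0\to1$ as $\tau\to-\infty$.

The linearization in $\tau$ at the origin has eigenvalues $1,0,-1$. By the unstable manifold theorem, such solutions form a single family $X_*(\zeta e^{-it})$, with $X_*$ analytic near zero and $\zeta\in\mathbb C$.

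At large negative $\tau$, move horizontally by at most $\pi$ to make $\varphi+iv$ asymptotically positive. By uniqueness, $\varphi$, $iv$ and $iH$ are real on the new vertical line. Also $\rho_R=0$, since $\rho_R\propto a^{-4}$ and it tends to zero as $\tau\to-\infty$.

**The singularity of that solution.** Put $y=(a/a_0)^2$, $a_0\,d\eta=i\,du$ and $\Pi=y\varphi_u$. The equations become

$$y_{uu}=-y^2\varphi^2,\qquad \varphi_u=\Pi/y,\qquad \Pi_u=y^2\varphi,\qquad \tfrac32y_u^2=\Pi^2-y^3\varphi^2. \tag{D.4}$$

The function $y$ decreases from $1$ and is concave. The equations for $(\varphi,\Pi)$ are linear, so nothing diverges while $y>0$. Hence $y$ reaches zero at a finite $u_s$.

Let $x=u_s-u$. Concavity gives $y\ge x/C$ for small $x>0$, so $|\varphi|\le C+C|\ln x|\sup|\Pi|$. Since $\ln x$ is integrable, the equation for $\Pi$ shows that $\Pi$ stays bounded and converges.

It follows that $\varphi=O(\ln x)$ and $y_x\to y_1>0$. The constraint in (D.4) gives $\varphi^2\simeq\frac32\ln^2x$. Integrating the first equation twice,

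$$y=y_1x-\tfrac18y_1^2x^4\ln^2x\,[1+o(1)],$$

$$\frac{(\sqrt y)_{xx}}{\sqrt y}=-\frac1{4x^2}-\frac9{16}y_1x\ln^2x\,[1+o(1)] .$$

The limit of $U/a_0^2$ is $U_*=m^2y+\nu(\sqrt y)_{xx}/\sqrt y$. Whether or not $\nu$ vanishes, these expansions show that $U_*$ is not meromorphic at $x=0$.

Now continue (D.4) along small circles $|x|=r$, for $|\arg x|\le3\pi$. As long as $y\simeq y_1x$, the change in $\varphi$ is $O(1)$, and the changes in $\Pi$ and $y_x$ are $O(r^3\ln^2r)$. These estimates preserve $y\simeq y_1x$. The continuation therefore exists, and $U_*=O(r^{-2})$.

If $U_*$ returned to itself after one turn, it would be single-valued and polynomially bounded on a punctured disc. It would then be meromorphic at $x=0$, a contradiction.

**Return to $\Gamma>0$.** We have found a fixed compact path, ending in a circle, on which the limiting solution is regular and $U_*$ fails to return to itself. Solutions depend continuously on their data and on $\Gamma$. The same failure therefore occurs for $U$ far enough along the subsequence.

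By (D.2), the initial vertical segment has conformal height $[T+O(1)]/a_0$. The rest of the path adds $O(1/a_0)$. So $U$ has no meromorphic extension to a strip of half-width $[T+O(1)]/a_0=[1+o(1)]\sigma_0$.

Lemma 2 gives the bound, and Theorem 2 follows. ∎

### D.3 Proof of Proposition 2

Suppose that $\sigma=\infty$. By Lemma 2, $a^2=U/m^2$ is meromorphic on $\mathbb C$.

We first derive an equation for $a$ alone. The vector $(\varphi^2,\varphi v,v^2)$ evolves linearly in $t$, with matrix

$$\mathsf A=\begin{pmatrix}0&2&0\\-1&-g&1\\0&-2&-2g\end{pmatrix}.$$

So $Q$ and its first three $t$-derivatives are four linear forms in three variables. Eliminating those variables gives

$$\sum_{j=0}^3P_j(g,\dot g,\ddot g)\,\frac{d^jQ}{dt^j}=0,\qquad P_0(g,0,0)=4g(36-8g^2), \tag{D.5}$$

with polynomial $P_j$. Here $4g=-\det\mathsf A$. The factor $36-8g^2$ is the determinant of the rows $\mathsf c$, $\mathsf c\mathsf A$, $\mathsf c\mathsf A^2$, where $\mathsf c=(2,0,-1)$.

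Equation (D.5) involves only $a$ and its derivatives, so it persists under analytic continuation.

At a pole of $a^2$, Lemma 2 shows that $a$ has a simple pole and that $H=a'/a^2$ is regular, with $H^2=-m^2/(2n)$. All $t$-derivatives of $H$ vanish there, since $d/dt=a^{-1}d/d\eta$. Then $Q=2H^2\ne0$ and $g=\Gamma+3H$ is not real, contradicting (D.5).

So $a^2$ is entire. It is not a polynomial, since it tends to zero as $\eta\to-\infty$.

The Wiman–Valiron theorem [16] now supplies points $\eta\to\infty$ at which $|a|\to\infty$ and

$$\frac{\partial_\eta^ja^2}{a^2}=\Big(\frac{\mathcal N}\eta\Big)^j[1+o(1)]\quad(1\le j\le5),\qquad \mathcal N\le(\ln|a^2|)^2 ,$$

where $\mathcal N$ is the central index. Put $Z=\mathcal N/(2\eta a)$, which tends to zero. At these points,

$$H\simeq Z,\qquad Q\simeq Z^2,\qquad \frac{d^jH}{dt^j}=O(Z^{j+1}),\qquad \frac{d^jQ}{dt^j}=O(Z^{j+2}).$$

Dividing (D.5) by $Q$ and taking the limit gives $4\Gamma(36-8\Gamma^2)=0$. This is false for $0<\Gamma\le1/2$. ∎
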